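\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cS}{\mathcal S}

\title[The Allen--Cahn half-space theorem by the maximum principle]
{A maximum principle proof of the half-space theorem for the
Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Lee recently showed that the planar heteroclinics are the only bounded,
non-constant solutions of the Allen--Cahn equation in $\R^n$ whose zeros lie
on one side of a hyperplane. We give a short proof, valid for all $n$, based
on Modica's gradient bound and the maximum principle. One auxiliary function
takes the place of the energy estimate, the varifold theory and Wang's
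rigidity theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

There are two well-known half-space theorems for minimal hypersurfaces.
Hoffman and Meeks \cite{HM} showed that planes are the only connected, proper
minimal surfaces in a half-space of $\R^3$, and catenoids show that this is
false in $\R^n$ for $n\ge4$. For graphs the dimension plays no role: by
Bombieri, De Giorgi, and Miranda \cite{BDM}, a positive entire solution of
the minimal surface equation is constant.

This paper concerns the corresponding question for the Allen--Cahn equation
\begin{equation}\label{eq:AC}
-\Delta u=u-u^3\qquad\text{in }\R^n,
\end{equation}
where the part of the hyperplane is played by the profile
\[
H(t)=\tanh\!\left(\frac{t}{\sqrt2}\right).
\]
Hamel, Liu, Sicbaldi, Wang, and Wei \cite{HLSWW} proved a half-space theorem
for \eqref{eq:AC} when $n\le3$. In view of the catenoidal solutions of
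\cite{ADW}, they expected it to hold for all $n$, and they posed this as an
open problem even for monotone solutions. Lee \cite{Lee} solved the problem,
and Gazoulis \cite{Gazoulis} has since applied the result to the rigidity of
level sets. Our purpose is to give a simpler proof of Lee's theorem.

\begin{theorem}[Lee {\cite[Theorem~1.1]{Lee}}]\label{thm:all}
Suppose that $n\ge2$ and that $u\in C^2(\R^n)$ is a bounded, non-constant
solution of \eqref{eq:AC} with
\[
\{u=0\}\subset\{x_n>0\}.
\]
Then $u(x)=\pm H(x_n-a)$ for some $a>0$.
\end{theorem}

When the solution is controlled from both sides, elementary proofs have long
been available. This is the case for Gibbons' conjecture, in which
$u\to\pm1$ uniformly as $x_n\to\pm\infty$ (see, for instance, \cite{BHM}),
and for Farina's theorem on zero sets contained in a slab \cite{Farina}.
Symmetry results that assume minimality or graphical level sets instead can
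be found in \cite{FV,Farina26}; these draw on Savin's flatness theory
\cite{Savin}.

To our knowledge, the only previous proof of Theorem~\ref{thm:all} is the one
in \cite{Lee}. It has two parts. The first uses moving planes to show that
$u$ is monotone in $x_n$. The second bounds the energy as in \cite{AC},
blows down to a stationary integral cone by the monotonicity formula and the
theorem of Hutchinson and Tonegawa \cite{HT}, shows that the cone is a
hyperplane of multiplicity one, and concludes by the rigidity theorem that
Wang \cite{Wang} derived from his Allard-type regularity theory.

We keep Lee's first part, in a shortened form, and replace the whole second
part by a computation at a minimum point. No integral estimate or geometric
measure theory is needed. The only results used without proof are Modica's
inequality, interior elliptic estimates, the strong maximum principle and
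Hopf's lemma, all of which are also used in \cite{Lee}.

The new step is modeled on minimal graphs. On such a graph the height $x_n$
is harmonic, and the vertical component $v$ of the upward unit normal is
superharmonic. Suppose that $f'>0$, $f''<0$, and that $f(v)+\delta x_n$
attains a minimum, where $\delta>0$. At that point $\nabla v=0$, hence
$\nabla x_n=0$, and so $v=1$. Combining the angle with the height in a maximum
principle is an idea of Korevaar \cite{Korevaar}; it is applied to positive
minimal graphs in \cite{RSS,CMMR}.

For \eqref{eq:AC}, we rescale, write $u=\tanh z$, and regard $z$ as a signed
distance to the interface. We put $v=\partial_nz$ and minimize
\[
f(v)+\delta\,(x_n-zv)+\delta^2\cosh^2z .
\]
Here $x_n-zv$ is the height of the ``foot point'' $x-z\nabla z$, and it
substitutes for the harmonic height function. The last term absorbs an error
that matters only where $|u|$ is close to $1$. The function $z$ and the
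equation for its derivatives are standard; see \cite[Appendix~A]{Wang} and
\cite[Sections~3 and~5]{Gazoulis}. What this paper adds is the auxiliary
function and the argument of Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Points of $\R^n$ are denoted by $x=(x',x_n)$. To remove factors of $\sqrt2$,
we replace $u(x)$ by $u(\sqrt2\,x)$. From now on, a \emph{solution} is a
bounded function $u\in C^2(\R^n)$ satisfying
\begin{equation}\label{eq:scaled}
\Delta u=2(u^3-u),
\end{equation}
and the heteroclinic is $\tanh x_n$.

By interior estimates, solutions are smooth, and a uniformly bounded sequence
of solutions has a subsequence converging to a solution in
$C^\infty_{\loc}(\R^n)$. Translating $u$ along a maximizing sequence thus
produces a solution that attains the maximum value $\sup u$, and
\eqref{eq:scaled} forces $\sup u\le1$. Likewise $\inf u\ge-1$. By the strong
maximum principle, $|u|<1$ unless $u\equiv\pm1$.

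\begin{theorem}[Modica \cite{Modica}]\label{thm:modica}
Every bounded entire solution of \eqref{eq:scaled} satisfies
$|\nabla u|\le1-u^2$.
\end{theorem}

For a solution $u\not\equiv\pm1$, define $z$ and $q$ by
\[
u=\tanh z,\qquad q=1-|\nabla z|^2 .
\]
We have $\nabla u=(1-u^2)\nabla z$ and
$\Delta u=(1-u^2)(\Delta z-2u|\nabla z|^2)$. Hence \eqref{eq:scaled} and
Theorem~\ref{thm:modica} become
\begin{equation}\label{eq:z}
\Delta z=-2uq,\qquad 0\le q\le1 .
\end{equation}

The next lemma is a form of the comparison theorem
\cite[Theorem~3]{HLSWW}. We prove it by applying the familiar eigenfunction
barrier (see \cite{BCN,HLSWW}) to $z$ rather than to $u$.

\begin{lemma}\label{lem:comparison}
Let $u\not\equiv-1$ be a solution with $u<0$ in $\{x_n<a\}$. Then
\[
u\le\tanh(x_n-a)\quad\text{in }\R^n,
\qquad\text{and}\qquad \sup_{\R^n}u=1 .
\]
\end{lemma}

\begin{proof}
For the first assertion we may approximate $a$ from below and translate, so
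assume that $a=0$ and $z<0$ in $\{x_n\le0\}$. On the cube
$(-\pi R/2,\pi R/2)^{n-1}\times(-\pi R,0)$, the function
\[
\varphi_R=R\sin(x_n/R)\prod_{i<n}\cos(x_i/R)
\]
satisfies $-R\le\varphi_R<0$, $|\nabla\varphi_R|\le1$ and
$\Delta\varphi_R=-nR^{-2}\varphi_R$. The quotient $z/\varphi_R$ tends to
$+\infty$ at the boundary of the cube, so it attains a minimum $\tau_R>0$.
Thus $z\le\tau_R\varphi_R$, with equality at an interior point. At that point
$|\nabla z|\le\tau_R$, and \eqref{eq:z} gives
\[
2(1-\tau_R^2)\tanh|z|\le\Delta z\le\tau_R\Delta\varphi_R=nR^{-2}|z| .
\]
If $\tau_R<1$, then $|z|\le R$ there. Since $t\le(1+t)\tanh t$ for $t\ge0$,
we obtain $2(1-\tau_R^2)\le n(1+R)R^{-2}$. Therefore
$\liminf_{R\to\infty}\tau_R\ge1$. As $\varphi_R\to x_n$ pointwise, we have
$z\le x_n$ in $\{x_n<0\}$. This extends to $\R^n$ because
$\partial_nz\le1$.

For the second assertion, take $a$ as large as possible. It is finite by the
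first assertion, since $u\not\equiv-1$. There are then points $y_k$ with
$u(y_k)\ge0$ whose last coordinates tend to $a$. A subsequence of
$u(\cdot+y_k)$ converges to a solution $U\le\tanh x_n$ with $U(0)\ge0$. The
strong maximum principle gives $U\equiv\tanh x_n$, so $\sup u=1$.
\end{proof}

We shall work with the whole family
\[
\cS=\{u:\ u\text{ is a solution and }u\le\tanh x_n\text{ in }\R^n\},
\qquad \cS^*=\cS\setminus\{-1\}.
\]
The set $\cS$ is compact in $C^\infty_{\loc}(\R^n)$ and invariant under
translations in $x'$. By taking extrema over $\cS$ as well as over $x$, we can
therefore always place the extremal point on the axis $\{x'=0\}$.

\section{Monotonicity of the solution}\label{sec:mono}

The result of this section and the idea of its proof are due to Lee
\cite[Theorem~3.1]{Lee}; for earlier arguments of this type in unbounded
domains, see \cite{Dancer,BCN}. Working in $\cS$ shortens the proof.

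\begin{theorem}\label{thm:monotonicity}
Every $u\in\cS$ satisfies $\partial_nu\ge0$.
\end{theorem}

\begin{proof}
For $u\in\cS$ and $\lambda\in\R$, put
\[
w_{u,\lambda}(x)=u(x',\lambda-x_n)-u(x',\lambda+x_n),
\qquad
M(\lambda)=\sup_{u\in\cS,\ x_n\ge0}w_{u,\lambda}(x).
\]
The function $M$ is nonnegative, and it is continuous because
$|\nabla u|\le1$. We must show that $M\equiv0$. It suffices to prove that the
closed set $\{M=0\}$ is nonempty and open.

\medskip
\noindent\textbf{Claim 1.} The set $\{M=0\}$ is nonempty.

\smallskip
Suppose that $M(\lambda)>0$. We have
$w_{u,\lambda}\le1+\tanh(\lambda-x_n)$, which tends to $0$ as
$x_n\to\infty$. By compactness, $M(\lambda)$ is attained by some $u\in\cS$ at
a point $(0,t)$ with $t>0$. The values $\alpha=u(0,\lambda-t)$ and
$\beta=u(0,\lambda+t)$ satisfy $\alpha>\beta$ and
\[
2(\alpha^3-\alpha)-2(\beta^3-\beta)=\Delta w_{u,\lambda}(0,t)\le0 .
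\]
Since $s^3-s$ is strictly increasing for $s\le-1/\sqrt3$, it follows that
$\alpha>-1/\sqrt3$. In summary,
\begin{equation}\label{eq:max}
\begin{gathered}
w_{u,\lambda}(0,t)>0,\qquad \partial_nw_{u,\lambda}(0,t)=0,\\
-1/\sqrt3<u(0,\lambda-t)\le\tanh(\lambda-t).
\end{gathered}
\end{equation}
This is impossible if $\tanh\lambda\le-1/\sqrt3$, so $M(\lambda)=0$ for all
such $\lambda$.

\medskip
\noindent\textbf{Claim 2.} The set $\{M=0\}$ is open.

\smallskip
Otherwise there are $\lambda_k\to\lambda$ with $M(\lambda_k)>0=M(\lambda)$.
Choose $u_k$ and $t_k>0$ satisfying \eqref{eq:max} for $\lambda_k$. The second
line of \eqref{eq:max} bounds $t_k$, so along a subsequence $t_k\to t\ge0$ and
$u_k\to u\in\cS$. The same line shows that $u\not\equiv-1$. The function
$w=w_{u,\lambda}$ satisfies
\[
w\le0\ \text{ in }\{x_n\ge0\},\qquad w(0,t)=\partial_nw(0,t)=0 .
\]
As a difference of two solutions, it solves $\Delta w=b(x)w$ with $b$
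bounded. The strong maximum principle (if $t>0$) or Hopf's lemma (if $t=0$)
gives $w\equiv0$; the sign of $b$ is irrelevant because the maximum value is
zero. Thus $u$ is symmetric about $\{x_n=\lambda\}$, and so
$\sup u\le\tanh\lambda<1$. This contradicts Lemma~\ref{lem:comparison}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

To each $u=\tanh z\in\cS^*$ we associate
\[
v=\partial_nz,\qquad c=\cosh^2z=\frac1{1-u^2},\qquad
L=\Delta-4u\,\nabla z\cdot\nabla .
\]
By the definition of $\cS$, Theorem~\ref{thm:monotonicity} and \eqref{eq:z},
\begin{equation}\label{eq:bounds}
z\le x_n,\qquad 0\le v\le|\nabla z|\le1 .
\end{equation}

\begin{lemma}\label{lem:identities}
For every $u\in\cS^*$,
\begin{align}
Lv&=-2qv/c,\label{eq:Lv}\\
L(x_n-zv)&=-z\,Lv-2uqv-2\nabla z\cdot\nabla v,\label{eq:Lk}\\
Lc&=6-4c-2q.\label{eq:Lc}
\end{align}
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:z} in $x_n$ gives
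$\Delta v=-2(1-u^2)qv+4u\nabla z\cdot\nabla v$, which is \eqref{eq:Lv}. Next,
\[
Lx_n=-4uv,\qquad Lz=-2uq-4u(1-q)=u(2q-4).
\]
Thus $Lx_n-v\,Lz=-2uqv$, and the product rule yields \eqref{eq:Lk}. Finally,
the first two derivatives of $\cosh^2z$ with respect to $z$ are $2uc$ and
$4c-2$. Since $u^2c=c-1$,
\[
Lc=2(c-1)(2q-4)+(4c-2)(1-q)=6-4c-2q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The given solution has no zero in $\{x_n\le0\}$, so up to a change of sign it
is negative there. After rescaling, it belongs to $\cS^*$ by
Lemma~\ref{lem:comparison}. Set
\[
\mu=\inf\{v(x):\ u\in\cS^*,\ x\in\R^n\}\in[0,1].
\]
It suffices to prove that $\mu=1$. Indeed, \eqref{eq:bounds} then gives
$\nabla z\equiv e_n$, so $u=\tanh(x_n-a)$. The hypothesis on the zero set
forces $a>0$, and undoing the rescaling gives the theorem.

Fix $A>1$, and let $f(s)=(1-e^{-A(s-\mu)})/A$. This function is strictly
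increasing, and
\[
f(\mu)=0,\qquad f'(\mu)=1,\qquad f''(\mu)=-A .
\]
For $\delta>0$ and $u\in\cS^*$, define
\[
G=f(v)+\delta\,(x_n-zv)+\delta^2c,
\]
and let $m_\delta$ be the infimum of $G(x)$ over all $u\in\cS^*$ and
$x\in\R^n$.

\medskip
\noindent\textbf{Claim.} The infimum $m_\delta$ is attained. As $\delta\to0$,
the values of $z$ and $v$ at the minimizers satisfy $\delta z\to0$ and
$v\to\mu$.

\smallskip
Since $x_n-zv\ge(x_n-z)-|z|$ and $\cosh z\ge z^2/2$, we have
\begin{equation}\label{eq:coercive}
G\ge f(v)+\delta(x_n-z)+\Bigl(\frac{\delta^2z^4}{4}-\delta|z|\Bigr).
\end{equation}
The first two terms on the right are nonnegative, so $m_\delta$ is finite.
Take a minimizing sequence of pairs $(u,x)$, translated so that $x'=0$. By
\eqref{eq:coercive}, the numbers $z(x)$ and $x_n-z(x)$ stay bounded, and hence
so does $x$. A subsequence therefore converges in $\cS\times\R^n$. The
limiting solution is not $-1$, because $z(x)$ stays bounded. Thus the limit
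is a minimizer.

For fixed $u$ and $x$ we have $G(x)\to f(v(x))$ as $\delta\to0$. Hence
$\limsup_{\delta\to0}m_\delta\le f(\mu)=0$. At a minimizer, with
$r=\delta|z|$, inequality \eqref{eq:coercive} gives
\[
f(v)+\frac{r^4}{4\delta^2}-r\le m_\delta .
\]
As $f(v)\ge0$, this forces first $r\to0$ and then $f(v)\to0$, that is,
$v\to\mu$. The claim is proved.

\medskip
From now on, all quantities are evaluated at a minimizer, where $\nabla G=0$
and $LG=\Delta G\ge0$. Put
\[
p=f'(v)-\delta z,\qquad \xi=\delta^{-1}\nabla v .
\]
By the claim, $p\to1$ and $f''(v)\to-A$ as $\delta\to0$. Take $\delta$ so
small that $p\ge1/2$ and $f''(v)<-1$. The equation $\partial_nG=0$, divided by
$\delta$, reads
\begin{equation}\label{eq:first}
1-v^2=-p\,\xi_n-2\delta ucv .
\end{equation}
By Lemma~\ref{lem:identities}, the inequality $LG\ge0$ reads
\begin{equation}\label{eq:second}
0\le-2qv\Bigl(\frac pc+\delta u\Bigr)
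+\delta^2\Bigl(f''(v)|\xi|^2-2\nabla z\cdot\xi+6-4c-2q\Bigr).
\end{equation}
Since $0\le qv\le1$ and $2\delta\le c^{-1}+\delta^2c$, the first term
satisfies
\[
-2qv\Bigl(\frac pc+\delta u\Bigr)
\le qv\Bigl(2\delta-\frac1c\Bigr)\le\delta^2c .
\]
Also $-2\nabla z\cdot\xi\le1+|\xi|^2$. Dividing \eqref{eq:second} by
$\delta^2$, we arrive at
\[
\bigl(-f''(v)-1\bigr)|\xi|^2+3c\le7 .
\]
Consequently $1\le c\le7/3$ and $\limsup_{\delta\to0}|\xi|^2\le4/(A-1)$.
Letting $\delta\to0$ in \eqref{eq:first} now gives
\[
1-\mu^2\le\frac{2}{\sqrt{A-1}} .
\]
The number $\mu$ does not depend on $A$, so letting $A\to\infty$ yields
$\mu=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADW}
O.~Agudelo, M.~del Pino, and J.~Wei.
Higher-dimensional catenoid, Liouville equation, and Allen--Cahn equation.
\emph{Int. Math. Res. Not. IMRN}, (23):7051--7102, 2016.

\bibitem{AC}
L.~Ambrosio and X.~Cabr\'e.
Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture
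of De Giorgi.
\emph{J. Amer. Math. Soc.}, 13:725--739, 2000.

\bibitem{BCN}
H.~Berestycki, L.~Caffarelli, and L.~Nirenberg.
Monotonicity for elliptic equations in unbounded Lipschitz domains.
\emph{Comm. Pure Appl. Math.}, 50:1089--1111, 1997.

\bibitem{BHM}
H.~Berestycki, F.~Hamel, and R.~Monneau.
One-dimensional symmetry of bounded entire solutions of some elliptic
equations.
\emph{Duke Math. J.}, 103:375--396, 2000.

\bibitem{BDM}
E.~Bombieri, E.~De Giorgi, and M.~Miranda.
Una maggiorazione a priori relativa alle ipersuperfici minimali non
parametriche.
\emph{Arch. Rational Mech. Anal.}, 32:255--267, 1969.

\bibitem{CMMR}
G.~Colombo, M.~Magliaro, L.~Mari, and M.~Rigoli.
Bernstein and half-space properties for minimal graphs under Ricci lower
bounds.
arXiv:1911.12054.

\bibitem{Dancer}
E.~N. Dancer.
Some notes on the method of moving planes.
\emph{Bull. Austral. Math. Soc.}, 46:425--434, 1992.

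\bibitem{Farina}
A.~Farina.
Rigidity and one-dimensional symmetry for semilinear elliptic equations in
the whole of $\R^N$ and in half spaces.
\emph{Adv. Math. Sci. Appl.}, 13:65--82, 2003.

\bibitem{Farina26}
A.~Farina.
On the classification of entire solutions to the Allen--Cahn equation in any
dimension.
arXiv:2611.01024.

\bibitem{FV}
A.~Farina and E.~Valdinoci.
1D symmetry for solutions of semilinear and quasilinear elliptic equations.
\emph{Trans. Amer. Math. Soc.}, 363:579--609, 2011.

\bibitem{Gazoulis}
D.~Gazoulis.
Calibrations and sharp rigidity of level sets for the Allen--Cahn equation.
arXiv:2612.37878.

\bibitem{HLSWW}
F.~Hamel, Y.~Liu, P.~Sicbaldi, K.~Wang, and J.~Wei.
Half-space theorems for the Allen--Cahn equation and related problems.
\emph{J. Reine Angew. Math.}, 770:113--133, 2021.

\bibitem{HM}
D.~Hoffman and W.~H. Meeks, III.
The strong halfspace theorem for minimal surfaces.
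\emph{Invent. Math.}, 101:373--377, 1990.

\bibitem{HT}
J.~E. Hutchinson and Y.~Tonegawa.
Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory.
\emph{Calc. Var. Partial Differential Equations}, 10:49--84, 2000.

\bibitem{Korevaar}
N.~Korevaar.
An easy proof of the interior gradient bound for solutions to the prescribed
mean curvature equation.
\emph{Proc. Sympos. Pure Math.}, 45, Part~2:81--89, 1986.

\bibitem{Lee}
S.~Lee.
A half-space theorem for the Allen--Cahn equation in all dimensions.
arXiv:2610.15014.

\bibitem{Modica}
L.~Modica.
A gradient bound and a Liouville theorem for nonlinear Poisson equations.
\emph{Comm. Pure Appl. Math.}, 38:679--684, 1985.

\bibitem{RSS}
H.~Rosenberg, F.~Schulze, and J.~Spruck.
The half-space property and entire positive minimal graphs in $M\times\R$.
\emph{J. Differential Geom.}, 95:321--336, 2013.

\bibitem{Savin}
O.~Savin.
Regularity of flat level sets in phase transitions.
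\emph{Ann. of Math. (2)}, 169:41--78, 2009.

\bibitem{Wang}
K.~Wang.
A new proof of Savin's theorem on Allen--Cahn equations.
\emph{J. Eur. Math. Soc.}, 19:2997--3051, 2017.

\end{thebibliography}

\end{document}
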